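# A short proof that the chi-square limit of Hotelling's $T^2$ characterizes generalized normal attraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Zhou recently proved that Hotelling's statistic at $\theta$, for an iid sample from a full law on $\mathbb R^p$, converges to $\chi^2_p$ if and only if the law has mean $\theta$ and lies in the generalized domain of attraction of the normal law. We give a much shorter proof. The main step is one leave-one-out identity followed by the Cauchy–Schwarz inequality. The required moment bounds come from splitting the sample at random into two parts.

## 1. Introduction

Let $X,X_1,X_2,\dots$ be iid random vectors in $\mathbb R^p$, with $p$ fixed. Throughout, $X$ is *full*: its law is not supported by an affine hyperplane. Put $S_n=\sum_{i\le n}X_i$, $\bar X_n=S_n/n$, and
$$
C_n=\sum_{i\le n}X_iX_i^\top,\qquad
\widehat\Sigma_n=\frac1{n-1}\sum_{i\le n}(X_i-\bar X_n)(X_i-\bar X_n)^\top .
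$$
With $\dagger$ denoting the Moore–Penrose inverse, Hotelling's statistic is
$$
H_n(\theta)=n(\bar X_n-\theta)^\top\widehat\Sigma_n^\dagger(\bar X_n-\theta).
$$
We write $X\in\mathrm{GDAN}$ if $A_n(S_n-b_n)\Rightarrow N(0,I)$ for some deterministic nonsingular matrices $A_n$ and vectors $b_n$. Here $\Rightarrow$ is convergence in distribution.

**Theorem** (Wang and Zhou [11, Theorem 2.1]). *Let $X$ be full and $\theta\in\mathbb R^p$. Then $H_n(\theta)\Rightarrow\chi^2_p$ if and only if $X\in\mathrm{GDAN}$ and $\mathbb EX=\theta$.*

No moment, symmetry or continuity assumption is made.

### Earlier work

Like Wang and Zhou, we use two classical facts about a full $X$. Both are collected in [1, Theorems 1.2 and 1.3].

- **(S)** *If $X\in\mathrm{GDAN}$, then $\mathbb E|X|<\infty$ and $H_n(\mathbb EX)\Rightarrow\chi_p^2$.* (Hahn and Klass [3]; Sepanski [9]; see also Vu, Maller and Klass [10].)
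- **(M)** *If $\max_{i\le n}X_i^\top C_n^\dagger X_i\to0$ in probability, then $X\in\mathrm{GDAN}$.* (Maller [7].)

Fact (S) is the sufficiency half of the theorem. The difficulty is to deduce the hypothesis of (M) from the chi-square limit.

Necessity for the Student statistic was proved by Giné, Götze and Mason [2] for $p=1$, and by Giné and Götze [1] for symmetric vectors. Recent papers treat real triangular arrays [5] and vectors with iid symmetric coordinates [6]. To my knowledge, [11] contains the only proof of the general theorem.

That proof studies $Q_n=S_n^\top C_n^\dagger S_n$ and $D_n=\sum_{i\le n}(X_i^\top C_n^\dagger X_i)^2$ in two stages.

1. It shows that tightness of $Q_n$ bounds all its moments. This uses a block estimate for mixed moments, the Paley–Zygmund inequality, and an expansion over index patterns.
2. It shows that $\mathbb EQ_n\to p$ implies $\limsup(\mathbb EQ_n^2+2\mathbb ED_n)\le p(p+2)$. Terms of $Q_n^2$ with three distinct indices are handled by differentiating a regularized Hilbert-space feature map. Terms with four are handled by a rank-one perturbation, a long remainder estimate, and a double limit.

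### What is new

We replace both stages.

1. Lemma 1 obtains all moments from a single inequality, $G(3x)\le2G(x)^2$, for the tails of $\sqrt{Q_n}$. It replaces Lemmas 3.4 and 3.5 and Proposition 3.6 of [11].
2. Lemma 2 never expands $Q_n^2$ over index patterns. An exact identity shows that the whole error is a linear function of two conditional means, and $\mathbb EQ_n\to p$ makes those means small. This replaces Sections 4.1–4.3 of [11], with no differentiation, regularization, perturbation or Taylor remainder. It also sharpens the inequality of [11] to a limit.

We keep from [11] the reduction to $Q_n$ and $D_n$, the geometric series (7) below, and the identification of the mean. All three are proved here.

The proof ends in Section 5. An optional appendix derives what we use of (S) and (M) from the textbook central limit criterion.

## 2. Notation

By translation we may take $\theta=0$, and we write $H_n=H_n(0)$. For vectors, matrices and tensors, $\langle\cdot,\cdot\rangle$ is the entrywise inner product and $|\cdot|$ is its norm. For vectors we also write $x\cdot y$. Thus $\langle x^{\otimes k},y^{\otimes k}\rangle=(x\cdot y)^k$.

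The $n\times n$ matrix $P=(X_i^\top C_n^\dagger X_j)_{i,j\le n}$ is the orthogonal projection of $\mathbb R^n$ onto $\{(a\cdot X_i)_{i\le n}:a\in\mathbb R^p\}$. Its rank is $r_n=\operatorname{rank}C_n\le p$. With $h_i=P_{ii}$ and $\mathbf 1=(1,\dots,1)^\top$,
$$
|P_{ij}|\le1,\qquad \sum_ih_i=r_n,\qquad \sum_ih_i^2=D_n,\qquad
Q_n=\sum_{i,j}P_{ij}=|P\mathbf 1|^2\le n. \tag{1}
$$

The support of $X$ contains $p+1$ affinely independent points. Hence $p+1$ observations are affinely independent with some probability $\delta>0$. Cut the sample into blocks of that size. Since $C_n=(n-1)\widehat\Sigma_n+S_nS_n^\top/n$, we get
$$
\mathbb P(C_n\text{ singular})\le\mathbb P(\widehat\Sigma_n\text{ singular})\le(1-\delta)^{\lfloor n/(p+1)\rfloor}. \tag{2}
$$
So singular samples contribute $o(1)$ to the expectation of any quantity bounded by a polynomial in $n$.

When $\widehat\Sigma_n$ is invertible, the Sherman–Morrison formula gives $Q_n=nH_n/(n-1+H_n)$, that is, $H_n=(n-1)Q_n/(n-Q_n)$. Therefore
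$$
H_n\Rightarrow\chi_p^2\quad\text{if and only if}\quad Q_n\Rightarrow\chi^2_p. \tag{3}
$$

## 3. Tightness gives moments

The next proof squares a tail probability in the manner of Hoffmann-Jørgensen [4]. The idea of comparing with independent subsamples comes from [1, 2].

**Lemma 1.** *If $(Q_n)$ is tight, then $\sup_n\mathbb EQ_n^m<\infty$ for every $m>0$.*

*Proof.* Let $G(x)=\sup_n\mathbb P(\sqrt{Q_n}>x)$. Fix $n$. For $J\subseteq\{1,\dots,n\}$, the description of the range of $P$ gives
$$
|P\mathbf 1_J|=\sup\Big\{\sum_{i\in J}a\cdot X_i:\ \sum_{i\le n}(a\cdot X_i)^2\le1\Big\}
\le\sup\Big\{\sum_{i\in J}a\cdot X_i:\ \sum_{i\in J}(a\cdot X_i)^2\le1\Big\}=:R_J .
$$
Here $R_J$ is the statistic $\sqrt Q$ computed from the subsample $(X_i)_{i\in J}$, and $R_\emptyset=0$. In particular $\mathbb P(R_J>x)\le G(x)$.

Let $\varepsilon$ be uniform on $\{-1,1\}^n$ and independent of the sample, and let $J_\pm=\{i:\varepsilon_i=\pm1\}$. Then
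$$
2R_{J_\pm}\ge|P(\mathbf 1\pm\varepsilon)|\ge\sqrt{Q_n}-|P\varepsilon| .
$$
Take $x\ge\sqrt{2p}$. Given the sample, $|P\varepsilon|^2$ has mean $\operatorname{tr}P\le p$, so $|P\varepsilon|\le x$ with conditional probability at least $1/2$. Given $\varepsilon$, the variables $R_{J_+}$ and $R_{J_-}$ are independent. Hence
$$
\tfrac12\,\mathbb P(\sqrt{Q_n}>3x)\le\mathbb P(R_{J_+}>x,\ R_{J_-}>x)\le G(x)^2 .
$$
Taking the supremum over $n$ gives $2G(3x)\le(2G(x))^2$.

By tightness, choose $x_0\ge\sqrt{2p}$ with $G(x_0)\le1/4$. Iteration gives $2G(3^kx_0)\le2^{-2^k}$ for all $k\ge0$. So $G$ decays faster than every power, which proves the lemma. ∎

## 4. The first moment determines $\mathbb EQ_n^2+2\mathbb ED_n$

**Lemma 2.** *If $\mathbb EQ_n\to p$, then $\mathbb EQ_n^2+2\,\mathbb ED_n\to p(p+2)$.*

*Proof.* **Step 1: an identity.** Let $u_i=\sum_{j\ne i}P_{ij}$, so that $(P\mathbf 1)_i=u_i+h_i$. By (1),
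$$
\sum_iu_i=Q_n-r_n,\qquad \sum_i(u_i^2+2u_ih_i)=Q_n-D_n .
$$
Therefore
$$
\sum_{i\le n}u_i(Q_n-2u_i-4h_i)=Q_n^2-(r_n+2)Q_n+2D_n. \tag{4}
$$
By (2) and the hypothesis, $\mathbb E[(r_n+2)Q_n]\to p(p+2)$. The $n$ summands in (4) have the same law. It thus suffices to prove
$$
n\,\mathbb EF_n\to0,\qquad\text{where }F_n=u_n(Q_n-2u_n-4h_n). \tag{5}
$$

**Step 2: leave one out.** Let $\Omega_n$ be the event that $C_{n-1}$ is invertible. On $\Omega_n$ put
$$
t=C_{n-1}^{-1/2}S_{n-1},\qquad z=C_{n-1}^{-1/2}X_n,\qquad s=1+|z|^2 .
$$
Then $|t|^2=Q_{n-1}$ and $C_{n-1}^{1/2}C_n^{-1}C_{n-1}^{1/2}=(I+zz^\top)^{-1}=I-zz^\top/s$. Since $u_n=X_n^\top C_n^{-1}S_{n-1}$, we get
$$
h_n=\frac{|z|^2}{s},\qquad u_n=\frac{t\cdot z}{s},\qquad
Q_n=|t|^2-\frac{(t\cdot z)^2}{s}+2u_n+h_n .
$$
Define the tensors
$$
\phi_k(z)=\frac{z^{\otimes(2k+1)}}{(1+|z|^2)^{k+1}},\qquad k\ge0,
$$
which satisfy $|\phi_k|\le1$. When we substitute into $F_n$, the term $2u_n$ cancels, and what remains is odd in $z$:
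$$
\begin{aligned}
F_n&=\frac{|t|^2\,(t\cdot z)}{s}-\frac{(t\cdot z)^3+3(t\cdot z)|z|^2}{s^2}\\
&=\big\langle|t|^2t,\ \phi_0(z)\big\rangle-\big\langle t\otimes(t\otimes t+3I),\ \phi_1(z)\big\rangle .
\end{aligned}
$$
The squared norms of the two coefficient tensors add up to
$$
2|t|^6+6|t|^4+9p|t|^2\le3p(1+|t|^2)^3 .
$$
Let $\mathbb E'$ be conditional expectation given $X_1,\dots,X_{n-1}$, and put $m_k=\mathbb E'\phi_k(z)$. As $t$ is fixed under this conditioning, the Cauchy–Schwarz inequality gives
$$
(\mathbb E'F_n)^2\le3p\,(1+Q_{n-1})^3\,\big(|m_0|^2+|m_1|^2\big)\qquad\text{on }\Omega_n. \tag{6}
$$

**Step 3: $m_0$ and $m_1$ are small.** Let $K_n=X_n^\top C_{n+1}^\dagger X_{n+1}$. This is an off-diagonal entry of the projection for $n+1$ observations, so $|K_n|\le1$. By (1), exchangeability, (2) and the hypothesis,
$$
n(n+1)\,\mathbb EK_n=\mathbb EQ_{n+1}-\mathbb Er_{n+1}\to0 .
$$
On $\Omega_n$ put $w=C_{n-1}^{-1/2}X_{n+1}$, and let $M$ be the $p\times2$ matrix with columns $z,w$. Then $K_n$ is the off-diagonal entry of
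$$
M^\top(I+MM^\top)^{-1}M=I_2-(I_2+M^\top M)^{-1}.
$$
Invert the $2\times2$ matrix and expand a geometric series:
$$
K_n=\frac{z\cdot w}{(1+|z|^2)(1+|w|^2)-(z\cdot w)^2}
=\sum_{k\ge0}\langle\phi_k(z),\phi_k(w)\rangle . \tag{7}
$$
(This expansion is from [11, Lemma 4.2]. A positive two-column identity of the same kind is used in [6].)

All terms of the series have the sign of $z\cdot w$, so its partial sums are bounded in absolute value by $|K_n|\le1$. Also $z$ and $w$ are conditionally iid. Integrating term by term,
$$
\mathbb E'K_n=\sum_{k\ge0}|m_k|^2\ge|m_0|^2+|m_1|^2\qquad\text{on }\Omega_n. \tag{8}
$$

**Step 4: conclusion.** By (6), (8) and Cauchy–Schwarz,
$$
\big(n\,\mathbb E[F_n;\Omega_n]\big)^2\le3p\;\mathbb E(1+Q_{n-1})^3\cdot n^2\,\mathbb E[K_n;\Omega_n].
$$
The hypothesis makes $(Q_n)$ tight, so $\mathbb E(1+Q_{n-1})^3$ is bounded by Lemma 1. By (2) and Step 3, $n^2\mathbb E[K_n;\Omega_n]=n^2\mathbb EK_n+o(1)\to0$. Finally $|F_n|\le7n^2$ by (1), so $n\mathbb E[F_n;\Omega_n^c]\to0$ by (2). This proves (5). ∎

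## 5. Proof of the theorem

Sufficiency is (S).

Conversely, suppose $H_n\Rightarrow\chi_p^2$. By (3), $Q_n\Rightarrow\chi_p^2$. By Lemma 1, $(Q_n^2)$ is uniformly integrable, so
$$
\mathbb EQ_n\to p,\qquad\mathbb EQ_n^2\to p(p+2). \tag{9}
$$
Lemma 2 now gives $\mathbb ED_n\to0$. Since $\max_ih_i^2\le D_n$, fact (M) gives $X\in\mathrm{GDAN}$, and then (S) gives $\mathbb E|X|<\infty$.

It remains to identify the mean. Integrability implies $\max_{i\le n}|X_i|/n\to0$ in probability. Since $S_n$ lies in the range of $C_n$,
$$
|\bar X_n|^2\le Q_n\,\frac{\operatorname{tr}C_n}{n^2}
\le Q_n\cdot\frac{\max_{i\le n}|X_i|}{n}\cdot\frac1n\sum_{i\le n}|X_i|\to0
$$
in probability. By the law of large numbers, $\mathbb EX=0$. ∎

**Remark.** The argument used the chi-square limit only through (9). It therefore also recovers the two-moment criterion of [11]: condition (9) implies $X\in\mathrm{GDAN}$ and $\mathbb EX=0$. The converse for the multivariate Student statistic, left open in [1], follows as in [11], because $H_n(\theta)$ is the squared norm of the Student vector.

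## Appendix (optional). The classical facts

This appendix is for readers who prefer not to quote (S) and (M). It proves (S), and it proves (M) when $(Q_n)$ is tight, which is the only case used above. Here $\|\cdot\|$ is the operator norm.

We use the normal convergence criterion for triangular arrays [8, Chapter 3]. Suppose $A_nX\to0$ in probability, and put $Z_n=A_nX\,\mathbf 1\{|A_nX|\le1\}$. Then $A_nS_n-c_n\Rightarrow N(0,I)$ for some vectors $c_n$ if and only if
$$
\text{(a)}\ \ n\,\mathbb P(|A_nX|>\eta)\to0\ \text{ for every }\eta>0,\qquad
\text{(b)}\ \ n\operatorname{Cov}Z_n\to I .
$$
In that case one may take $c_n=n\mathbb EZ_n$.

Put $V_n=n\mathbb EZ_nZ_n^\top$. Under (a), with probability tending to one, none of $A_nX_1,\dots,A_nX_n$ is changed by the truncation. Moreover $n\mathbb E|Z_n|^4\le\eta^2\operatorname{tr}V_n+n\mathbb P(|A_nX|>\eta)$ for every $\eta>0$. By Chebyshev's inequality, (a) therefore implies
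$$
A_nC_nA_n^\top=V_n+o_{\mathbb P}\big(\sqrt{1+\operatorname{tr}V_n}\big). \tag{10}
$$

**Proof of (M) when $(Q_n)$ is tight.** Since $D_n\le p\max_ih_i\le p$, we have $\mathbb ED_n\to0$. Put $C_n'=C_{2n}-C_n$, $a_i=(C_{2n}^\dagger)^{1/2}X_i$, and
$$
\Delta_n=(C_{2n}^\dagger)^{1/2}(C_n-C_n')(C_{2n}^\dagger)^{1/2}=\sum_{i\le n}\big(a_ia_i^\top-a_{n+i}a_{n+i}^\top\big).
$$
Exchanging $X_i$ and $X_{n+i}$ negates the $i$th summand and fixes the others. So the summands are orthogonal in $L^2$, and
$$
\mathbb E|\Delta_n|^2\le\mathbb E\sum_{i\le2n}|a_i|^4=\mathbb ED_{2n}\to0 .
$$
If $C_n'$ is invertible and $|\Delta_n|\le\eta<1$, then $\frac{1-\eta}{1+\eta}C_n'\le C_n\le\frac{1+\eta}{1-\eta}C_n'$ as quadratic forms. Hence $(C_n')^{-1/2}C_n(C_n')^{-1/2}\to I$ in probability. As $C_n'$ is independent of $C_n$, Fubini's theorem gives deterministic values $A_n$ of $(C_n')^{-1/2}$ such that $A_nC_nA_n^\top\to I$ in probability.

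The bound $|A_nX_i|^2\le\|A_nC_nA_n^\top\|\,h_i$ shows that $\max_i|A_nX_i|\to0$ in probability, which is (a). Then (10) forces $\operatorname{tr}V_n$ to be bounded, and hence $V_n\to I$.

The bound $|A_nS_n|^2\le\|A_nC_nA_n^\top\|\,Q_n$ shows that $A_nS_n$ is tight. So is $A_nS_n-n\mathbb EZ_n$, by (a) and Chebyshev's inequality. Thus $n\mathbb EZ_n$ is bounded, and $n\operatorname{Cov}Z_n=V_n+O(1/n)\to I$. This is (b), so $X\in\mathrm{GDAN}$. ∎

**Proof of (S).** Suppose $A_n(S_n-b_n)\Rightarrow N(0,I)$. Let $\tilde S_n$ be $S_n$ minus an independent copy, so that $A_n\tilde S_n\Rightarrow N(0,2I)$. Taking $n$th roots of the nonnegative characteristic functions shows that $A_n\tilde S_1\to0$ in probability. By fullness, $A_n\to0$. The criterion therefore applies and gives (a) and (b).

We have $A_{2n}\tilde S_{2n}\Rightarrow N(0,2I)$ and $A_n\tilde S_{2n}\Rightarrow N(0,4I)$. By convergence of types, the matrices $A_nA_{2n}^{-1}$ are bounded and every limit point $L$ satisfies $LL^\top=2I$. So $\|A_nA_{2n}^{-1}\|\le3/2$ for all large $n$. For such $n$, iteration gives $|A_nX|\le(3/2)^k|A_{2^kn}X|$ for all $k\ge0$.

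Put $\delta_n=\sup_{m\ge n}m\,\mathbb P(|A_mX|>1)$, which tends to zero by (a). For large $n$,
$$
n\,\mathbb E|A_nX-Z_n|\le\sum_{k\ge0}(3/2)^{k+1}\,n\,\mathbb P\big(|A_nX|>(3/2)^k\big)
\le\delta_n\sum_{k\ge0}(3/2)^{k+1}2^{-k}=6\delta_n .
$$
In particular $\mathbb E|X|<\infty$. Replacing $X$ by $X-\mathbb EX$, we may assume $\mathbb EX=0$. The same bound then gives $n\mathbb EZ_n\to0$.

Hence $A_nS_n\Rightarrow N(0,I)$ and $V_n\to I$. By (10), $A_nC_nA_n^\top\to I$ in probability. When $C_n$ is invertible, $Q_n=(A_nS_n)^\top(A_nC_nA_n^\top)^{-1}(A_nS_n)$. Therefore $Q_n\Rightarrow\chi_p^2$, and (3) completes the proof. ∎
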